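# The growth rate of the Fried average entropy and of totally real regulators

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\alpha$ be a Cartan action of $\mathbb Z^{n-1}$ on $\mathbb T^n$, $n\ge3$. It is given by a group of units in a totally real field $K$ of degree $n$. Let $R$ be the regulator of $K$, $D$ its discriminant, and $\mathrm{rd}=D^{1/n}$. Katok, Katok and Rodriguez Hertz [KKR] showed that the Fried average entropy of $\alpha$ is
$$h^*(\alpha)=m\,2^{n-1}R\Big/\binom{2n-2}{n-1}\ \ge\ 2^{1-n}R \tag{1}$$
for an integer $m\ge1$. Their main theorem is that $h^*(\alpha)\ge0.089$ and $h^*(\alpha)>0.000752\,e^{0.244n}$.

**Previous results.** Friedman, Johansson and Ramirez-Raposo [FJR] have since determined the minimum of $h^*$. What remains open is the exponential rate.

- The best published bound I know for all totally real fields is Zimmert's [Z]: $R^{1/n}\ge2e^\gamma-o(1)$, where $\gamma$ is Euler's constant and $2e^\gamma=3.562\ldots$.
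- Tsfasman and Vlăduţ [TV, Theorems 7.4 and 7.5] obtained the larger constant
$$A=\sqrt{\pi e^{1+\gamma}}=3.8999\ldots$$
for families of bounded root discriminant, either under GRH or for almost normal towers. Dixit [Di] added towers with solvable Galois closure.
- The obstruction in [TV] is a possible Siegel zero. A recent preprint of Cureton and Thorner [CT] states that no Dedekind zeta function vanishes in $\Re s>31/32$, which removes that obstruction.

I therefore regard $A$ as the constant to beat, even under GRH.

**Theorem 1.** *There are absolute constants $\varepsilon_0>0$ and $n_0$ such that the following holds for every totally real field of degree $n\ge n_0$ and every associated Cartan action.*

*(a) $R>(A+\varepsilon_0)^n$. Hence $h^*(\alpha)>\big((A+\varepsilon_0)/2\big)^n>e^{0.6678n}$.*

*(b) If $\mathrm{rd}\ge65$, then $R>4^n$ and $h^*(\alpha)>2^n$.*

*(c) If $\mathrm{rd}\ge130$, then $R>4.5^n$ and $h^*(\alpha)>2.25^n$.*

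Theorem 1 is unconditional and does not use [CT]. I have not computed $\varepsilon_0$ or $n_0$.

**Corollary 2.** *Let $n$ be sufficiently large. If $\zeta_K(s)\ne0$ for $\Re s>31/32$, as [CT] asserts for every $K$, then $h^*(\alpha)>2^n$. If $\zeta_K$ satisfies the Riemann hypothesis, then $h^*(\alpha)>2.25^n$.*

The lower bounds for $\liminf h^*(\alpha)^{1/n}$ compare as follows.

| Input | Previously | This paper |
|---|---|---|
| Classical results only | $1.276$ [KKR], $1.781$ [Z] | strictly above $A/2=1.9499\ldots$ |
| Zero-free half-plane [CT] | $A/2$, by the method of [TV] | $2$ |
| GRH | $A/2$ [TV] | $2.25$ |

The $\ell$-entropy $h^\ell(\alpha)$ is the infimum of $h^*$ over the $\mathbb Z^\ell$-subactions of $\alpha$. In [KKR] it is bounded below by $(0.2406\,n)^\ell/\ell!$, which is exponentially small when $\ell>0.66n$. Conjecture 2 of [KKR] asks for exponential growth in the remaining range. The next theorem proves that conjecture.

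**Theorem 3.** *For all $n\ge3$ and $1\le\ell\le n-1$,*
$$h^\ell(\alpha)\ \ge\ \frac{(0.44\,n)^\ell}{500\,\ell!}\ \ge\ \frac{1.196^{\ell}}{1360\sqrt\ell}.$$

By the arithmeticity theorem of [KR], applied exactly as in [KKR, §3.3], these entropy bounds extend to weakly mixing smooth maximal rank actions with positive Fried average entropy.

**Method.** Section 3 shows that lattice theta functions are almost log-convex. An argument resembling Clifford's theorem on special divisors then shows that a small regulator forces a small discriminant. Section 4 treats small discriminants by a refinement of Zimmert's contour method. Section 5 shows that root discriminants stay above Odlyzko's constant $4A^2=60.83\ldots$ by a fixed amount. Section 6 proves Theorem 3 independently.

## 2. Preliminaries

Put
$$\kappa=2^{n-1}R,\qquad \rho=\log(2A)=2.0541\ldots,\qquad \Delta=\tfrac1{2n}\log D-\rho,$$
and let $g(s)=\log\big(\pi^{-s/2}\Gamma(s/2)\big)$.

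For an ideal class $C$ let $C^*=\mathfrak dC^{-1}$, where $\mathfrak d$ is the different. The completed partial zeta function $\xi(s,C)=D^{s/2}e^{ng(s)}\zeta(s,C)$ satisfies $\xi(s,C)=\xi(1-s,C^*)$. Its only poles are simple, at $1$ and $0$, with residues $\kappa$ and $-\kappa$. Away from them it is bounded in vertical strips.

Fix $\mathfrak b\in C^{-1}$, embedded in $\mathbb R^n$. The lattices $\mathrm{diag}(e^{x_1},\dots,e^{x_n})\mathfrak b$ of covolume one, taken up to sign changes of coordinates, form a compact torus $X_C$. Give it its Haar probability measure. Duality maps $X_C$ to $X_{C^*}$. Every nonzero $\mathbf v\in L\in X_C$ satisfies $\prod|\mathbf v_i|\ge D^{-1/2}$.

For an even, rapidly decreasing function $f$, put
$$S_f(L,y)=\sum_{0\ne\mathbf v\in L}\prod_if(e^{-y}\mathbf v_i),\qquad \tilde f(s)=\int_{\mathbb R}f(x)|x|^{s-1}dx.$$
Hecke's unfolding formula says that, for $\Re s>1$,
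$$\kappa n\int_{\mathbb R}\int_{X_C}S_f(L,y)e^{-nsy}\,dL\,dy=D^{s/2}\tilde f(s)^n\zeta(s,C). \tag{2}$$

Let $\theta_L(y)=\sum_{\mathbf v\in L}\exp(-\pi e^{-2y}|\mathbf v|^2)$. As in [FS], we use the average $\Theta_C(y)=\int_{X_C}\theta_L(y)\,dL$. Poisson summation and (2) give
$$\Theta_C(y)=e^{ny}\Theta_{C^*}(-y),\qquad \Theta_C(y)=1+\frac1\kappa\sum_{\mathfrak a\in C}k(y+v_{\mathfrak a}). \tag{3}$$
Here $\mathfrak a$ runs over integral ideals, and
$$v_{\mathfrak a}=\frac1n\log\frac{\sqrt D}{N\mathfrak a},\qquad k(v)=\frac1{2\pi i}\int_{(\sigma)}e^{n(g(s)+sv)}ds\quad(\sigma>0).$$
The function $k(v)$ is the $n$-fold convolution of $2\exp(-\pi e^{-2x})$, evaluated at $nv$. Hence it is positive, increasing and log-concave.

**Laplace's method.** We use the following standard form. Let $I$ be a compact interval, and let $W,\varphi$ be holomorphic near the strip $\Re s\in I$, with $\varphi$ bounded on it. Suppose that $W$ is real, $W''>0$ and $\varphi>0$ on $I$, and that $\Re W(\sigma+it)\le W(\sigma)-c\log(1+t^2)$ for some $c>0$. Then, uniformly for $\sigma\in I$ as $n\to\infty$,
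$$\frac1{2\pi i}\int_{(\sigma)}\varphi(s)e^{n(W(s)-sW'(\sigma))}ds\sim\frac{\varphi(\sigma)\,e^{n(W(\sigma)-\sigma W'(\sigma))}}{\sqrt{2\pi nW''(\sigma)}}. \tag{4}$$
This follows by substituting $s=\sigma+it/\sqrt n$ and using dominated convergence.

Since $|\Gamma(x+iy)/\Gamma(x)|^2\le(1+y^2/x^2)^{-1}$, we may take $W=g$. This gives
$$\tfrac1n\log k(v)\to G(v):=\min_{\sigma>0}\big(g(\sigma)+\sigma v\big).$$

## 3. A small regulator forces a small discriminant

Put $d=\frac12\log2$, so that $d^2/16<0.00751$.

**Lemma 4.** *Let $L\subset\mathbb R^n$ be a lattice of covolume one. For real $y_0,y_1$ and $0\le\lambda\le1$,*
$$\theta_L\big((1-\lambda)y_0+\lambda y_1\big)\le e^{nd^2/16}\,\theta_L(y_0)^{1-\lambda}\theta_L(y_1)^\lambda.$$
*By Hölder's inequality, the same holds for $\Theta_C$.*

*Proof.* Let $q=\frac1n\log\theta_L$. We first show that
$$q(y+d)-q(y)\ \text{is nondecreasing},\qquad q''\ge-\tfrac12. \tag{5}$$
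Both facts come from inequalities of Regev and Stephens-Davidowitz [RS], whose proofs we include.

Let $X\in\mathbf x+L$ and $Y\in L$ be independent random vectors with weights proportional to $\exp(-\pi e^{-2y}|\cdot|^2)$. Then $U=X+Y$ and $U'=X-Y$ lie in the same coset of $2L$. By the parallelogram law, they are independent and identically distributed conditionally on that coset.

It follows that $\mathbb E|X|^2-\mathbb E|Y|^2=\mathbb E\langle U,U'\rangle\ge0$. Equivalently, $\theta_{\mathbf x+L}(y)/\theta_L(y)$ is nondecreasing, and this holds for every lattice. Apply it to
$$L_1=\{(\mathbf v+\mathbf w,\mathbf v-\mathbf w):\mathbf v,\mathbf w\in L\}$$
and sum over the cosets of $L_1$ in $L\oplus L$. Since $\theta_{L_1}(y)=\theta_L(y-d)^2$, the first assertion of (5) follows.

Now take $\mathbf x=0$. Conditional independence gives $\mathbb E|U|^2|U'|^2\ge(\mathbb E|U|^2)^2$. Expanding, with $\Sigma$ the covariance matrix of $X$,
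$$\operatorname{Var}|X|^2\ge2\,\mathbb E\langle X,Y\rangle^2=2\operatorname{tr}\Sigma^2\ge\tfrac2n(\mathbb E|X|^2)^2.$$
For $Z=2\pi e^{-2y}|X|^2$ we have $nq'=\mathbb EZ$ and $nq''=\operatorname{Var}Z-2\mathbb EZ$. Thus $q''\ge2q'^2-2q'\ge-\frac12$, which proves (5).

By Poisson summation, $q\ge\max(0,y)$ and $0<q'<1$. For $0<p<1$, let $M_p$ be the nonempty compact set of minimizers of $q(y)-py$. These sets move to the right as $p$ increases, have closed graph, and tend to $-\infty$ and $+\infty$ as $p\to0$ and $p\to1$. So for any given $y$ there are $p$ and $a,b\in M_p$ with $a\le y\le b$. Choose $a$ and $b$ closest to $y$.

Suppose $b-a>d$. The nondecreasing function $q(u+d)-q(u)-pd$ is $\ge0$ at $u=a$ and $\le0$ at $u=b-d$. It therefore vanishes at $a$, so $a+d\in M_p$. This contradicts the choice of $a$ and $b$. Hence $b-a\le d$.

The line of slope $p$ through $(a,q(a))$ and $(b,q(b))$ lies below $q$ everywhere. By (5), $q(y)$ exceeds it by at most $\frac14(y-a)(b-y)\le d^2/16$. Taking $y=(1-\lambda)y_0+\lambda y_1$ proves the lemma. ∎

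**Proposition 5.** *If $n$ is large and $R\le4.5^n$, then $\Delta<3/8$. In particular $\mathrm{rd}<130$.*

*Proof.* We need some values of $G$. The classical values of $\Gamma$ and its logarithmic derivatives at $1/4$ and $1/3$ give
$$v_0:=-g'(\tfrac12)=2.68609\ldots,\qquad G(v_0)=2.34488\ldots,$$
$$g''(\tfrac12)=4.2993\ldots,\qquad -g'(\tfrac23)=2.13838\ldots.$$
The function $G'$ is the inverse of the convex decreasing function $-g'$, so it is convex. Comparison with its tangent at $v_0$ and with a chord gives
$$\tfrac12+0.232x\le G'(v_0-x)\le\tfrac12+0.306x\qquad(0\le x\le0.5).$$
Put $v_1=v_0-0.26$. Integrating, we get $G(v_1)>2.204>\log9$ and $G(v_0)-G(v_1)>0.53\cdot0.26$. For large $n$, the log-concavity of $k$ therefore gives
$$k(v_1)>9^n\ge\kappa,\qquad k(v_1+z)\ge e^{0.53nz}k(v_1)\quad(0\le z\le0.26). \tag{6}$$

Each $\Theta_C$ increases from $1$ to $\infty$. Define $\tau$ by $\max_C\Theta_C(-\tau)=2$, and let $C$ attain the maximum. By (3), every integral ideal $\mathfrak a$, in any class, satisfies $k(v_{\mathfrak a}-\tau)\le\kappa$. Hence
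$$v_{\mathfrak a}-\tau<v_1. \tag{7}$$

Suppose $\tau>0$. By (3), $\Theta_C(\tau)\le2e^{n\tau}$. By (6), (7) and log-concavity, each term of the series for $\Theta_C-1$ grows by a factor at least $e^{0.53nz}$ between $-\tau$ and $-\tau+z$. The series equals $1$ at $-\tau$, so
$$\Theta_C(-\tau+z)\ge e^{0.53nz}\qquad(0\le z\le0.26). \tag{8}$$

If $2\tau\ge0.26$, then (8) and Lemma 4 with endpoints $\pm\tau$ give
$$e^{0.1378n}\le\Theta_C(-\tau+0.26)\le2e^{(0.13+0.00751)n},$$
which is false for large $n$. So $2\tau<0.26$, and (8) with $z=2\tau$ gives $e^{1.06n\tau}\le2e^{n\tau}$.

In all cases, therefore, $\tau\le12/n$. Taking $\mathfrak a=\mathcal O_K$ in (7) gives $\Delta<v_1-\rho+12/n<0.372+12/n$. ∎

## 4. Fields of small discriminant

**Proposition 6.** *Along any sequence of totally real fields with $n\to\infty$ and $\Delta\to\Delta_0\in(0,3/8]$,*
$$\liminf R^{1/n}\ge A\exp\big(\Delta_0-\Delta_0^{3/2}\big).$$

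### Splitting the gamma factor

Put
$$w(x)=\frac{2}{x(1-e^{-2x})(1+e^x)}=\frac1x\Big(\frac1{2\sinh x}+\frac1{4\cosh^2(x/2)}\Big),$$
and define
$$E(a)=\int_0^\infty(\sinh ax-ax)\,w(x)\,dx\qquad(|\Re a|<1),$$
$$\Psi(s)=\int_0^\infty\Big(\frac{\cosh((s-\frac12)x)}{\cosh(x/2)}-1\Big)\frac{dx}{2x\sinh x}\qquad(-1<\Re s<2).$$
Then $\Psi(1-s)=\Psi(s)$, $\Psi(1)=0$ and $\Psi'(1)=\frac12$. Also $\Psi(s)=O(1+|s|)$ in closed substrips. We have
$$g(s)=\Psi(s)+\rho(1-s)+E(1-s)\qquad(0<\Re s<2). \tag{9}$$
Indeed, both sides vanish at $1$ and have derivative $\frac12-\rho$ there. Their second derivatives agree because $g''(s)=\int_0^\infty xe^{-sx}(1-e^{-2x})^{-1}dx$ and
$$e^{-sx}\cosh(x/2)-e^{-x}\cosh((s-\tfrac12)x)=e^{-x/2}\sinh((1-s)x).$$

For $0\le a<1$ we have $E(a)\ge\frac{a^3}6\int_0^\infty x^3w\,dx=\frac{a^3}6\big(\frac74\zeta(3)+\zeta(2)\big)\ge0.6247a^3$. Hence
$$\max_{0\le a<1}\big(az-E(a)\big)\le0.487\,z^{3/2}\qquad(z\ge0). \tag{10}$$

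Fix $0<\varepsilon<1/10$ and put
$$b=1+\varepsilon,\qquad\eta=E''(2\varepsilon)>0,\qquad V(s)=E(1-s)+\eta s(s-1).$$
Note that $\eta\to0$ as $\varepsilon\to0$. Directly from the definition,
$$\Re V(\sigma+it)=V(\sigma)-\eta t^2-\int_0^\infty(1-\cos tx)\sinh((1-\sigma)x)\,w(x)\,dx. \tag{11}$$
Since $0\le1-\cos tx\le t^2x^2/2$, it follows that
$$\Re V(\sigma+it)\le V(\sigma)-\eta t^2/2,\qquad V''(\sigma)\ge\eta\qquad(0<\sigma\le b+\varepsilon). \tag{12}$$

Define $F_C(s)=\xi(s,C)\exp\big(n\eta s(s-1)-n\Psi(s)\big)$. It satisfies $F_C(s)=F_{C^*}(1-s)$, has residues $\kappa$ and $-\kappa$ at $1$ and $0$, and decays rapidly in closed substrips of $-1<\Re s<2$. By (9),
$$F_C(s)=e^{n(\rho+V(s)+s\Delta)}\zeta(s,C)\qquad(0<\Re s<2). \tag{13}$$
In particular, $|F_C(b+it)|\le F_C(b)e^{-n\eta t^2/2}$.

### A positive kernel

Let
$$Q(z)=\frac1{2\pi i}\int_{(\sigma)}\frac{e^{n(V(s)+(s-b)z)}}{b-s}\,ds\qquad(0<\sigma<b).$$
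Fix $z_0>0$. Since $V'(0+)=-\infty$ and $V'(1)>0$, there is a unique $\sigma_0\in(0,1)$ with $V'(\sigma_0)=-z_0$. Put
$$J=V(b)-V(\sigma_0)+(b-\sigma_0)z_0=\max_{0<\sigma\le1}\big(V(b)-V(\sigma)+(b-\sigma)z_0\big)>0.$$

**Lemma 7.** *Uniformly for $z\le z_0$, we have $Q(z)\ge e^{n(V(b)-J-o(1))}$.*

*Proof.* At $z=z_0$ this is (4), which applies by (12).

Let $z_1=-V'(b+\varepsilon)$. We have
$$Q'(z)=-\frac n{2\pi i}\int_{(\sigma)}e^{n(V(s)+(s-b)z)}ds,$$
where now any $\sigma\in(0,b+\varepsilon]$ may be used. By (4) with $I=[\sigma_0,b+\varepsilon]$, $Q'$ is negative on $[z_1,z_0]$ for large $n$. This proves the bound on that interval.

For $z\le z_1$, move the line defining $Q$ to $\Re s=b+\varepsilon$. This gives
$$Q(z)=e^{nV(b)}+O_\varepsilon\big(e^{n(V(b+\varepsilon)-\varepsilon V'(b+\varepsilon))}\big).$$
By strict convexity of $V$, the error is exponentially smaller than the main term. ∎

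### Proof of Proposition 6

Take $z_0=\Delta_0+\Delta_0^{3/2}$ and $Y=z_0-\Delta$, so that $Y\to\Delta_0^{3/2}$. By (10),
$$\limsup_{\varepsilon\to0}J\le0.487\big(1+\sqrt{3/8}\big)^{3/2}\Delta_0^{3/2}<0.998\,\Delta_0^{3/2}.$$
Take $\varepsilon$ so small that $J<\Delta_0^{3/2}$.

Choose $C$ maximizing $F_C(b)$, and call the maximum $M$. Applying (13) to the principal class gives $M\ge e^{n(\rho+V(b)+b\Delta)}$. Consider
$$\mathcal I=\frac1{2\pi i}\int_{(1+\varepsilon/2)}F_C(s)\frac{e^{n(s-b)Y}}{b-s}\,ds=e^{n(\rho+b\Delta)}\sum_{\mathfrak a\in C}N\mathfrak a^{-b}\,Q\big(z_0-\tfrac1n\log N\mathfrak a\big).$$
Lemma 7 gives $\mathcal I\ge Me^{-n(J+o(1))}$.

For an upper bound, move the line to $\Re s=1-b$. The residue at $1$ is at most $\kappa/\varepsilon$, and the residue at $0$ is negative. On the new line, $|F_C(s)|\le Me^{-n\eta t^2/2}$ by the functional equation and the choice of $C$. So for large $n$,
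$$Me^{-n(J+o(1))}\le\kappa/\varepsilon+Me^{-nY}.$$
Since $\lim Y>J$, the last term is negligible. Therefore
$$\liminf\tfrac1n\log\kappa\ge\rho+V(b)+b\Delta_0-\Delta_0^{3/2}.$$
Let $\varepsilon\to0$, and recall that $\kappa=2^{n-1}R$ and $e^\rho=2A$. ∎

## 5. Discriminants, and the proof of Theorem 1

Odlyzko's bound [O] says that $\liminf\Delta\ge0$. For part (a) we need strict inequality. It comes from a subconvexity estimate that is uniform in the degree. For a fixed field, stronger estimates by van der Corput's method are due to Heath-Brown [HB].

In this section $B$ denotes absolute constants, not always the same.

**Lemma 8.** *If $\mathrm{rd}\le130$ and $t$ exceeds an absolute constant, then*
$$|\zeta_K(\tfrac12+it)|\le\big(Bt^{1/4-1/192}\big)^n.$$

*Proof.* Put $T=\sqrt t$ and $H=T^{1/4}$. Fix a nonzero smooth $\phi\ge0$ supported in $[1,2]$. Let
$$f(x)=\phi(|x|/T)|x|^{-it},\qquad f_h(x)=f(x+h)\overline{f(x)}\quad(0<|h|\le H).$$

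*One-dimensional estimates.* On each half-line, each of these functions has the form $ae^{ip}$ on an interval of length $O(T)$. Here $a^{(j)}=O(T^{-j})$, and $|p^{(j)}|\asymp\mu T^{1-j}$ for $j=1,2,3$, where $\mu=T$ for $f$ and $\mu=|h|$ for $f_h$.

By van der Corput's second derivative test, the Fourier transform is $O((T/\mu)^{1/2})$ everywhere. By two integrations by parts, it is $O(T^{-1}x^{-2})$ at frequencies $|x|\ge B\mu$. Hence
$$|f(x)|+|\hat f(x)|\le\frac B{(1+|x|/T)^2},\qquad\sum_{m\in\mathbb Z}\sup_{[m,m+1]}|\hat f_h|\le BH\Big(\frac T{|h|}\Big)^{1/2}. \tag{14}$$

*Cancellation in lattice sums.* Let $L\in X_C$ and $|y|\le y_0:=\frac1{24}\log T$. Put $\Lambda=e^{-y}L$ and $P=12T^{1/24}$. Both $\Lambda$ and $\Lambda^*$ have covolume between $P^{-n}$ and $P^n$, and their nonzero vectors satisfy $\prod|\mathbf v_i|\ge P^{-n}$. So a cube of side less than $1/P$ contains at most one point of either lattice. Consequently a cube of side $r\ge1$ contains at most $(BPr)^n$ points.

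By averaging, some cube of side $H$ contains a set $\mathcal H$ of at least $(H/P)^n$ points of $\Lambda$. Write $\mathbf f(\mathbf v)=\prod f(\mathbf v_i)$ and
$$S_f(L,y)=\frac1{|\mathcal H|}\sum_{\mathbf v\in\Lambda}\sum_{\mathbf h\in\mathcal H}\mathbf f(\mathbf v+\mathbf h).$$
Cauchy–Schwarz gives
$$|S_f(L,y)|^2\le(BPT)^n\Big(\frac{(BPT)^n}{|\mathcal H|}+\max_{\mathbf h}\Big|\sum_{\mathbf v\in\Lambda}\prod_if_{\mathbf h_i}(\mathbf v_i)\Big|\Big),$$
where the maximum is over nonzero $\mathbf h\in\Lambda$ with all $|\mathbf h_i|\le H$. By Poisson summation and (14), the inner sum has modulus at most
$$P^n(BP)^n\prod_iBH(T/|\mathbf h_i|)^{1/2}\le(BP^{5/2}HT^{1/2})^n.$$
Therefore
$$|S_f(L,y)|\le(BP^2T^{7/8})^n\le(BT^{23/24})^n\qquad(|y|\le y_0). \tag{15}$$

*Passage to $\zeta_K$.* Since $f(0)=0$, Poisson summation gives $S_f(L,y)=e^{ny}\big(\hat f(0)^n+S_{\hat f}(L^*,-y)\big)$. So the bound (15) also holds for $S_{\hat f}(L^*,y)$ when $-y_0\le y\le0$. Moreover, (2) continues analytically to
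$$D^{s/2}\tilde f(s)^n\zeta_K(s)=\kappa\sum_C\Big[\frac{\hat f(0)^n}{s-1}+n\int_{-\infty}^0\int_{X_C}\big(S_f(L,y)e^{-nsy}+S_{\hat f}(L^*,y)e^{-n(1-s)y}\big)dL\,dy\Big].$$
Take $s=\frac12+it$, so that $\tilde f(s)\asymp T^{1/2}$.

From $\Theta_C(y)\ge e^{ny}$ and (2) we get $\kappa\le2\xi(2,C)$. Hence $\sum_C\kappa\le2D\le B^n$. The first term and the range $-y_0\le y\le0$ therefore contribute at most $(BT^{23/24+1/48})^n$.

For $y\le-y_0$, use $e^{-ny/2}\le T^{-n/48}e^{-n\sigma y}$ with $\sigma=97/96$. Apply (2) at $\sigma$ to $|f|$ and $|\hat f|$, using (14) and $\zeta_K(\sigma)\le\zeta(\sigma)^n$. This range contributes at most $(BT^{\sigma-1/48})^n$.

Both contributions are at most $(BT^{95/96})^n$. Dividing by $\tilde f(s)^n$ proves the lemma. ∎

**Proposition 9.** *There is an absolute $c_0>0$ such that $\liminf\Delta\ge c_0$ along every sequence of totally real fields with $n\to\infty$.*

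*Proof.* We may assume $-\rho\le\Delta\le3/8$. With the notation of Section 4, let $F=\sum_CF_C$ and
$$u(s)=\frac1n\log\Big|\frac{s(s-1)F(s)}{b(b-1)F(b)}\Big|.$$
This function is subharmonic in $-1<\Re s<2$, and $u(b)=0$.

For large $n$, $u(b+it)\le t^2/(n\varepsilon^2)-\eta t^2/2\le0$. By symmetry and the maximum principle, $u\le0$ in $1-b\le\Re s\le b$.

Near $x=0$ we have $\sinh(x/2)w(x)=1/(4x)+O(1)$. So (11) gives $\Re V(\frac12+it)\le-\frac14\log t+O(1)$. By (13) and Lemma 8,
$$u(\tfrac12+it)\le-\tfrac1{192}\log t+O(1)+o(1),$$
where the $O(1)$ is absolute and the $o(1)$, as $n\to\infty$, is locally uniform in $t$. Hence there is an absolute $t_0$ such that, for large $n$, $u(\frac12+it)\le-1$ for $t_0\le t\le t_0+1$.

The strip $\frac12<\Re s<b$ has width $l\in[0.5,0.6]$. Its Poisson kernel for the left edge, seen from $b-x+iy$, is
$$\frac1{2l}\cdot\frac{\sin(\pi x/l)}{\cosh(\pi(t-y)/l)+\cos(\pi x/l)}.$$
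Integrating over $[t_0,t_0+1]$ gives an absolute $c>0$ such that
$$u(b+z)\le c\,\Re z\qquad(|z|\le\tfrac14,\ \Re z\le0).$$

For $\Re z\ge0$ and $|z|=r\le\frac14$, use (13), the bound $|\zeta_K(b+z)|\le\zeta_K(b)$, and $E(a)=O(|a|^3)$. They give
$$u(b+z)\le\Delta\,\Re z+O\big((r+\varepsilon)^3+\eta\big)+o(1).$$
The sub-mean-value inequality on $|z|=r$ now yields
$$0\le\frac r\pi(\Delta-c)+O\big((r+\varepsilon)^3+\eta\big)+o(1).$$
Let $n\to\infty$, then $\varepsilon\to0$, then $r\to0$. This proves the proposition with $c_0=\min(c,3/8)$. ∎

**Proof of Theorem 1.** Part (c) is Proposition 5.

For (a) and (b), consider any sequence of fields with $n\to\infty$ and $R\le4.5^n$. By Propositions 5 and 9, we may pass to a subsequence on which $\Delta\to\Delta_0\in[c_0,3/8]$. The function $x-x^{3/2}$ is increasing on $[0,3/8]$. So Proposition 6 gives
$$\liminf R^{1/n}\ge A\exp(c_0-c_0^{3/2})>A,$$
which proves (a).

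If $\mathrm{rd}\ge65$, then $\Delta_0\ge0.033$. Hence $\Delta_0-\Delta_0^{3/2}>0.027>\log(4/A)=0.0253\ldots$, which proves (b). The entropy bounds follow from (1). ∎

**Proof of Corollary 2.** Suppose all nontrivial zeros of $\zeta_K$ lie in $|\Re s-\frac12|\le a$. Apply Weil's explicit formula, in the form given in [O, §2], to $e^{-\varepsilon x^2}\operatorname{sech}(ax)$. The prime terms are nonnegative. The transform of this function has nonnegative real part on the edges of the strip, hence throughout it, so the zero terms are nonnegative too. Letting $n\to\infty$ and then $\varepsilon\to0$ gives
$$\liminf\log\mathrm{rd}\ge\mathcal P(a):=\log(8\pi e^{\gamma+\pi/2})-\int_0^\infty(1-\operatorname{sech}ax)\frac{e^{x/2}}{\sinh x}\,dx.$$
Under the Riemann hypothesis $a=0$ and $e^{\mathcal P(0)}>215$, so Theorem 1(c) applies.

Under the first hypothesis, take $a=15/32$. Then
$$\frac{\cosh(x/2)}{\cosh ax}\ge1+\frac x{32}\tanh ax\ge1+\frac{15x}{512}\tanh\frac x2.$$
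Since $\mathcal P(\frac12)=2\rho$, we obtain
$$\mathcal P(\tfrac{15}{32})\ge2\rho+\frac{15}{512}\int_0^\infty\frac{x\tanh(x/2)\,e^{x/2}}{\cosh(x/2)\sinh x}\,dx=2\rho+\frac{15}{512}(1+2\log2)>\log65.2.$$
So Theorem 1(b) applies. ∎

## 6. Intermediate entropies

The bound in [KKR] uses the height of a single unit. In the spirit of Blichfeldt's packing argument, we instead use the mutual repulsion of many units.

**Lemma 10.** *Let $M=501$ and $N=\binom M2$. For real $t_1,\dots,t_M$,*
$$\frac1N\sum_{j<k}\log|2\sinh(t_j-t_k)|\le\frac3M\sum_j|t_j|-1.3206.$$

*Proof.* Use the Meixner–Pollaczek-type generating function $e^{x\arctan z}=\sum_kp_k(x)z^k$. Each $p_k$ is a polynomial with leading term $x^k/k!$. Since $|\Re\arctan z|<\pi/4$ in the unit disc, Parseval's identity gives $\sum_kp_k(x)^2\le e^{\pi|x|/2}$ for real $x$. Hadamard's inequality for the matrix $(p_k(x_j))$, $0\le k<M$, then gives
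$$\prod_{j<k}|x_j-x_k|\le\Big(\prod_{k<M}k!\Big)\exp\Big(\frac\pi4\sum_j|x_j|\Big).$$

Take $x_j=\mu\tanh t_j$ with $\mu=16(M-1)/(3\pi)$. Then $2\sinh(t_j-t_k)=\frac2\mu(x_j-x_k)\cosh t_j\cosh t_k$. So the left side in the lemma is at most
$$\log\frac{3\pi}{8(M-1)}+\frac1N\sum_{k<M}\log k!+\frac1M\sum_j\Big(\frac83|\tanh t_j|+2\log\cosh t_j\Big). \tag{16}$$

The function $3t-\frac83\tanh t-2\log\cosh t$ vanishes at $0$ and has derivative $\frac13(2\tanh t-1)(4\tanh t-1)$. Its only local minimum on $t>0$ has value $\frac32\log3-\frac43+\log\frac34>0.02$. So the last term of (16) is at most $\frac3M\sum|t_j|$.

By concavity of $(M-x)\log x$,
$$\sum_{k<M}\log k!=\sum_{j=1}^M(M-j)\log j\le\int_1^M(M-x)\log x\,dx=\frac{M^2}2\log M-\frac{(M-1)(3M-1)}4.$$
Hence the first two terms of (16) total at most
$$\log\frac{3\pi}{4000}+\frac{501}{500}\log501-\frac32+\frac1{1002}<-1.3206.\qquad∎$$

**Proof of Theorem 3.** A $\mathbb Z^\ell$-subaction $\beta$ is given by a homomorphism $\mathbf m\mapsto u_{\mathbf m}$ into the units of $K$. Its logarithmic embedding extends to an injective linear map $\lambda:\mathbb R^\ell\to\mathbb R^n$. The entropy function of $\beta$ is $\frac12\|\lambda(\cdot)\|_1$. By definition, $h^*(\beta)$ is $2^\ell/\ell!$ divided by the volume of the unit ball of this norm [KKR, §2]. Therefore
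$$\operatorname{vol}\{\mathbf x:\|\lambda(\mathbf x)\|_1\le0.44n\}=\frac{(0.44n)^\ell}{\ell!\,h^*(\beta)}.$$

Suppose this volume exceeds $500$. By averaging, some translate of the set contains $501$ points of $\mathbb Z^\ell$. So there are units $u_1,\dots,u_{501}$, distinct up to sign, and real numbers $c_1,\dots,c_n$ such that
$$t_{ij}=\log|\sigma_i(u_j)|-c_i\quad\text{satisfies}\quad\sum_i|t_{ij}|\le0.44n\ \text{ for each }j.$$
Here $\sigma_1,\dots,\sigma_n$ are the real embeddings of $K$.

For $j\ne k$, the number $u_j/u_k-u_k/u_j$ is a nonzero algebraic integer. Its conjugates have absolute values $|2\sinh(t_{ij}-t_{ik})|$, so the product of these over $i$ is at least $1$. Summing Lemma 10 over $i$ gives
$$0\le3(0.44n)-1.3206n<0,$$
a contradiction. This proves the first inequality of the theorem. The second follows from $\ell!\le e\sqrt\ell\,(\ell/e)^\ell$ and $0.44e>1.196$. ∎
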